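\documentclass[12pt,letterpaper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{corol}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cs}{C_{\mathrm{sum}}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Gc}{\mathcal{G}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Sum-Capacity Scaling of the $K$-User Gaussian Interference Channel with Constant Random Gains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Almost every constant $K$-user Gaussian interference channel (GIC) has $K/2$ degrees of freedom (DoF). When the gains fade ergodically, this promise is kept at finite signal-to-noise ratio (SNR), and the sum capacity is linear in $K$. We prove that for constant gains it fails by a polynomial factor. If the gains are drawn once from the Rayleigh distribution, then with high probability the sum capacity at SNR $P$ is at most $K^{2/3}P^{1/3}$, up to logarithmic factors. The converse holds for all codes and all block lengths, with perfect channel knowledge at every node. A non-vanishing rate per user thus requires an SNR that grows almost linearly with $K$. The result follows from a closed-form upper bound for deterministic channels whose weak links satisfy a spectral condition, and both exponents are optimal under that condition. The main tool is a bound on the Fisher information matrix of the interference that does not depend on the block length. We also determine exactly which distributions of i.i.d. cross gains permit linear scaling at fixed SNR: the direct gain must lie outside the closed additive group generated by their support. For cross gains with a common phase offset $\phi$ and continuously distributed amplitudes, the capacity per user converges to $\frac12\log(1+2P\sin^2\phi)$.
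\end{abstract}

\section{Introduction}

A basic question about a network of $K$ interfering links is how its total throughput grows with $K$. Time division gives a sum rate of order $\log K$. Interference alignment suggests that far more is possible, since it gives each user half of its interference-free DoF however many users are present. DoF, however, are defined by fixing $K$ and letting the SNR grow. In a large network the limits come in the opposite order.

This paper studies that order of limits for channels that do not vary in time or frequency. The difficulty is in the converse. The code is designed after the channel matrix is known, and its block length is unbounded. It therefore has far more parameters than the matrix has entries, and a union bound over codes is of no use. Moreover, every matrix is close, entry by entry, to one whose cross gains lie on a lattice and whose sum capacity is linear in $K$. A converse must be sensitive to the fine structure of the gains.

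\subsection{Prior Works}

Cadambe and Jafar \cite{Cad08} showed that time-varying channels have $K/2$ DoF. Motahari \emph{et al.} \cite{Mot14} obtained the same value for almost all constant channels; see also \cite{Wu15}. Etkin and Ordentlich \cite{Etk09} used sumset inequalities to show that nonzero rational gains give strictly fewer DoF. Constant-gap approximations of the capacity were found for two users \cite{Etk08} and, outside outage sets, for the X channel \cite{Nie13} and the symmetric $K$-user GIC \cite{Ord14}.

With fading, the scaling at fixed SNR is well understood. \"Ozg\"ur and Tse \cite{Ozg09} proved linear scaling under fast phase fading. Ergodic alignment \cite{Naz12} gives user $k$ the rate $\frac12\E\log(1+2|h_{kk}|^2P)$ for every $K$. Jafar \cite{Jaf11} and Johnson \emph{et al.} \cite{Joh11} proved matching converses for large networks, and Niesen \cite{Nie11} extended the scaling law to general traffic. Grokop \emph{et al.} \cite{Gro11} obtained linear scaling by exploiting propagation delays, with a bandwidth that grows with $K$. They also showed that such growth is necessary in their line-of-sight model.

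For constant random gains, the negative results restrict either the scheme or the channel knowledge. On-off power control with interference treated as noise yields a throughput of order $\log K$ \cite{Ebr07}. Vector-space alignment is limited by the available diversity \cite{Li16,Sun15}. The DoF collapse if the transmitters know the gains only to finite precision \cite{Dav16}. For unrestricted codes at vanishing SNR, Shen and H{\o}st-Madsen \cite{She12} exhibited a set of channels of positive measure whose wideband slope per user is arbitrarily close to $2/K$.

Our starting point is the work of Nam \cite{Nam17}, who asked how much of the $K/2$ DoF survives at finite SNR when $K$ is large. His genie-aided bounds show that little survives in the symmetric channel when the cross gain is close to the direct gain. They also indicate that a phase offset between the two gains can restore the loss. For generic gains, however, these bounds and their predecessors \cite{Ann09,Tun11} remain linear in $K$. We know of no published converse that rules out linear scaling for constant Rayleigh gains with unrestricted codes and perfect channel knowledge.

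\subsection{Contributions}

Our main result (Theorem \ref{thm-ray} and Corollary \ref{cor-ray}) is that for i.i.d. $\CN(0,1)$ gains, with high probability and simultaneously for all $P$,
\begin{align}\label{eq:main}
 \Cs=O\big(K^{2/3}P^{1/3}\log^{8/3}K\big).
\end{align}
The same holds for Rician gains with bounded path loss. Hence the time variation used by ergodic alignment cannot be replaced by any amount of coding.

The proof uses the \emph{weakest} interfering links. A codeword that arrives below the noise level contributes little by itself, but many such codewords together smooth out the received distribution, including any lattice structure. Lemma \ref{lem-fisher} expresses this as a bound on the Fisher information matrix. It allows us to raise the noise level at small cost, after which stronger links also count as weak, and the argument repeats. The outcome is a closed-form bound for every deterministic channel that satisfies a spectral condition (Theorem \ref{thm-det}). Theorem \ref{thm-tight} shows that some channels satisfying this condition do have sum capacity of order $K^{2/3}P^{1/3}$.

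The second part of the paper treats arbitrary i.i.d. cross gains, which may have no weak links at all. Theorem \ref{thm-gen} gives a necessary and sufficient condition for linear scaling. It also gives the exact limiting capacity per user when the cross gains have a common phase offset and continuous amplitudes.

Several ingredients are borrowed. Bounding Fisher information by exhibiting a vector that is orthogonal to the score, and then decomposing a variance, is in the spirit of work on the entropic central limit theorem \cite{Bal03,Mad07}. Our choice of noise covariance resembles Forster's isotropic position \cite{For02}. The proof of Theorem \ref{thm-gen} uses the entropic Ruzsa triangle inequality \cite{Kon14}, a continuity property of smoothed entropy in the spirit of \cite{Pol16}, and a packing of bottleneck subnetworks as in \cite{Jaf11,Joh11}.

\subsection{The Organization of the Paper}

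Section \ref{sec:model} sets up the model. Section \ref{sec:det} proves the deterministic bound, and Section \ref{sec:ray} applies it to random gains. Section \ref{sec:gen} treats general gain distributions, and Section \ref{sec:con} concludes.

\emph{Notations}: Logarithms are natural unless a base is shown. Differential entropy is $\hh(\cdot)$. We write $v^*$ for the conjugate transpose, $\|\cdot\|$ for the Euclidean or operator norm, $\preceq$ for the semidefinite order, and $\one$ for the all-ones vector. The symbol $N_\Sigma$ denotes a $\CN(0,\Sigma)$ vector that is independent of the other variables in the expression.

\section{Channel Model}\label{sec:model}

The $K$-user complex GIC with matrix $H=(h_{kj})$ is
\begin{align}
 Y_k=h_{kk}X_k+U_k+Z_k,\qquad U_k=\sum_{j\ne k}h_{kj}X_j .
\end{align}
The noise is i.i.d. $\CN(0,1)$ over time. The matrix $H$ is constant and known to all nodes. All signals are vectors in $\mathbb{C}^n$, where $n$ is the block length, and every codeword satisfies $\|X_j\|^2\le nP$. The sum capacity is denoted by $\Cs$. We let
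\begin{align}
 m=\max\Big\{1,\ \big\lceil \max_k|h_{kk}|^2\big\rceil\Big\},
\end{align}
so that $m=1$ in the standard form $h_{kk}=1$. By Fano's inequality, $\Cs$ is at most the supremum of $\frac1n\sum_kI(X_k;Y_k)$ over all $n$ and all independent, finitely supported inputs that obey the power constraint.

We use the following standard facts. Let $S=V+N$, where $V$ has finite second moment, $N\sim\CN(0,\Sigma)$ is independent of $V$, and $\Sigma\succ0$. The score and the Fisher information matrix,
\begin{align}\label{eq:score}
 \psi(S)=\Sigma^{-1}\E[N|S],\qquad J(S)=\E[\psi(S)\psi(S)^*],
\end{align}
depend only on the law of $S$. By the matrix de Bruijn identity \cite{Pal06}, the derivative of $\hh(V+N_\Sigma)$ with respect to $\Sigma$ in a Hermitian direction $D$ is $\tr(J(S)D)$. The vector $V$ need not be circularly symmetric. Adding an independent vector can only decrease $J$, so
\begin{align}\label{eq:debruijn}
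 \hh(S+N_D)-\hh(S)\le\tr\big(J(S)D\big)\qquad\text{for } D\succeq0 .
\end{align}
Finally, let $M$ be the minimum mean-squared error (MMSE) matrix for estimating $V$ from $S$. It is also the MMSE matrix for estimating $N$, so $J(S)=\Sigma^{-1}(\Sigma-M)\Sigma^{-1}$. Therefore
\begin{align}\label{eq:grad}
 \nabla_\Sigma\, I(V;V+N_\Sigma)=-\Sigma^{-1}M\Sigma^{-1}.
\end{align}

\section{A Sum-Rate Upper Bound from Weak Interfering Links}\label{sec:det}

\subsection{Closed-Form Upper Bound}

In this section $H$ is deterministic. We assume that at each scale $\sigma$ the links weaker than $\sigma$ are spread evenly, both over the users and over the complex plane.

\begin{defn}\label{def}
Let $\lambda>0$. The matrix $H$ is \emph{$\lambda$-diffuse} if for each $\sigma\in\{\frac12,\frac14,\frac18,\ldots\}$ there is a matrix $W=(w_{kj})\in\mathbb{C}^{K\times K}$ with the following properties.
\begin{enumerate}
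\item $w_{kj}=0$ unless $j\ne k$ and $|h_{kj}|\le\sigma$.
\item Let $z_{kj}=h_{kj}/\sigma$, and let $W^{(a,b)}$ have entries $w_{kj}\bar z_{kj}^{\,a}z_{kj}^{\,b}$. Put $\widehat W^{(1,0)}=W^{(1,0)}-\one\one^*$, and $\widehat W^{(a,b)}=W^{(a,b)}$ for $(a,b)\neq(1,0)$. Then
\begin{align}\label{eq:diffuse}
 \big\|\widehat W^{(a,b)}\big\|\le K\lambda/\sigma\qquad\text{for all integers } a,b\ge0 .
\end{align}
\end{enumerate}
\end{defn}

For $\sigma\le\lambda$ the choice $W=0$ works, so only the scales above $\lambda$ matter. We will see that Rayleigh matrices are $\lambda$-diffuse with $\lambda=K^{-1/2+o(1)}$.

\begin{thm}\label{thm-det}
If $H$ is $\lambda$-diffuse, then for every $P>0$,
\begin{align}\label{eq:det1}
 \Cs\le mK\,\min_{\delta\ge1}\Big\{\log\Big(1+\frac P\delta\Big)+8\lambda\sqrt\delta\Big\}
\end{align}
and
\begin{align}\label{eq:det2}
 \Cs\le 8mK\,(\lambda^2P)^{1/3}.
\end{align}
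\end{thm}

The proof occupies the next two subsections.

\subsection{Fisher Information of the Interference}

Fix the inputs. For $\Delta\succ0$, let $M_j$ be the MMSE matrix of $X_j$ given $X_j+N_\Delta$, and let $M=\frac1K\sum_jM_j$.

\begin{lem}\label{lem-fisher}
Let $H$ be $\lambda$-diffuse, let $\sigma\in\{\frac12,\frac14,\ldots\}$, and let $\Sigma\succeq\sigma^2\Delta$. Then
\begin{align}\label{eq:fisher}
 \frac1K\sum_{k=1}^K M\,J(U_k+N_\Sigma)\,M\preceq\frac{2\lambda^2}{\sigma^4}\,M .
\end{align}
\end{lem}

\begin{IEEEproof}
Write $S_k=U_k+\sigma N+G$, where $N\sim\CN(0,\Delta)$ and $G\sim\CN(0,\Sigma-\sigma^2\Delta)$ are independent of each other and of the inputs. We construct a vector that is close to $M\Delta^{-1}N$ and has zero mean given $S_k$.

\emph{Step 1: Estimation errors.} Define
\[
 e_j(x,\nu)=\nu-\E[N\,|\,X_j+N=x+\nu].
\]
The vector $e=e_j(X_j,N)$ satisfies
\begin{align}\label{eq:orth}
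 \E[e\,|\,X_j+N]=0,\qquad \E[ee^*]=\E[eN^*]=M_j .
\end{align}
Take $W$ from Definition \ref{def}. For each pair $(k,j)$ with $w_{kj}\ne0$, set
\[
 N_{kj}=\bar z_{kj}N+\sqrt{1-|z_{kj}|^2}\,N_j',\qquad e_{kj}=e_j(X_j,N_{kj}),
\]
where the $N_j'$ are fresh independent $\CN(0,\Delta)$ vectors. Then $N_{kj}\sim\CN(0,\Delta)$, and
\[
 \E\big[(\sigma N-h_{kj}N_{kj})N_{kj}^*\big]=(\sigma z_{kj}-h_{kj})\Delta=0 .
\]
The two vectors in this expectation are jointly circular Gaussian, so they are independent. In the decomposition
\[
 S_k=h_{kj}(X_j+N_{kj})+\Big[(\sigma N-h_{kj}N_{kj})+G+\sum_{l\ne j,k}h_{kl}X_l\Big],
\]
the bracket is therefore independent of $(X_j,N_{kj})$. By (\ref{eq:orth}),
\begin{align}\label{eq:null}
 \E[e_{kj}\,|\,S_k]=0 .
\end{align}

\emph{Step 2: Hermite expansion.} The space $L^2(\CN(0,\Delta))$ is the orthogonal sum of the complex Hermite spaces $\mathcal{H}_{a,b}$, $a,b\ge0$ \cite{Ito52}. In whitened coordinates, $\mathcal{H}_{a,b}$ is spanned by the coefficients of degree $a$ in $s$ and degree $b$ in $t$ of $\exp(s^T\nu+t^T\bar\nu-s^Tt)$. In particular, $\mathcal{H}_{1,0}$ consists of the complex-linear functions. Taking the conditional expectation of the generating function shows that
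\[
 \E[f(N_{kj})\,|\,N]=\bar z_{kj}^{\,a}z_{kj}^{\,b}\,f(N)\qquad\text{for } f\in\mathcal{H}_{a,b}.
\]
Expand $\varphi_j(\nu)=\E[e_j(X_j,\nu)]$ componentwise as $\varphi_j=\sum_{a,b}\varphi_j^{(a,b)}$. These functions do not depend on the receiver $k$. By (\ref{eq:orth}) and Jensen's inequality, for every $v\in\mathbb{C}^n$,
\begin{align}\label{eq:chaos}
 \varphi_j^{(1,0)}(\nu)=M_j\Delta^{-1}\nu,\qquad
 \sum_{a,b}\E\big|v^*\varphi_j^{(a,b)}(N)\big|^2\le v^*M_jv .
\end{align}
Moreover,
\[
 \tilde e_{kj}\triangleq\E[e_{kj}|N]=\sum_{a,b}\bar z_{kj}^{\,a}z_{kj}^{\,b}\,\varphi_j^{(a,b)}(N).
\]

\emph{Step 3: Averaging.} Let $D_k=\frac1K\sum_jw_{kj}e_{kj}-M\Delta^{-1}N$. By Step 2,
\begin{align}\label{eq:split}
 KD_k=\sum_jw_{kj}(e_{kj}-\tilde e_{kj})+\sum_{a,b}\sum_{j=1}^K\widehat W^{(a,b)}_{kj}\varphi_j^{(a,b)}(N).
\end{align}
For fixed $k$, the vectors $e_{kj}-\tilde e_{kj}$ are centered and independent given $N$. They are thus orthogonal to one another and to all functions of $N$. The terms with different $(a,b)$ are also orthogonal. Hence
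\begin{align*}
 K^2\sum_k\E|v^*D_k|^2
 &\le\sum_j\Big(\sum_k|w_{kj}|^2\Big)v^*M_jv
 +\sum_{a,b}\big\|\widehat W^{(a,b)}\big\|^2\sum_j\E\big|v^*\varphi_j^{(a,b)}(N)\big|^2\\
 &\le2\Big(\frac{K\lambda}{\sigma}\Big)^2K\,v^*Mv .
\end{align*}
The last step uses (\ref{eq:diffuse}), (\ref{eq:chaos}), and $\sum_k|w_{kj}|^2\le\|W\|^2=\|\widehat W^{(0,0)}\|^2$.

On the other hand, (\ref{eq:score}) applied to the Gaussian component $\sigma N$ gives $\psi(S_k)=\sigma^{-1}\Delta^{-1}\E[N|S_k]$. Together with (\ref{eq:null}), this yields $\E[D_k|S_k]=-\sigma M\psi(S_k)$. Therefore
\[
 \sigma^2\,v^*MJ(S_k)Mv\le\E|v^*D_k|^2 .
\]
Averaging over $k$ proves (\ref{eq:fisher}).
\end{IEEEproof}

\begin{rem}
For Rayleigh gains, the squared magnitudes of the links weaker than $\sigma$ add up to about $K\sigma^4$ at each receiver. With $\lambda^2\approx1/K$, the lemma says that the average Fisher information is at most about $(K\sigma^4M)^{-1}$. This is what one would get if those interferers were Gaussian with covariances $M_j$. Note that each link uses the whole noise vector $N$. A direct application of Stam's inequality would have to divide the noise among the links.
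\end{rem}

\subsection{Raising the Noise Level}

\begin{IEEEproof}[Proof of Theorem \ref{thm-det}]
We first adapt $\Delta$ to the code. Let $\Delta$ minimize
\[
 \Phi(\Delta)=\frac1K\sum_jI(X_j;X_j+N_\Delta)+8\lambda\tr\Delta^{1/2}
\]
over $\Delta\succeq\Id$. A minimizer exists because $\Phi$ is continuous and tends to infinity with $\|\Delta\|$. Comparison with $\delta\Id$ gives
\begin{align}\label{eq:Phi}
 \Phi(\Delta)\le n\big\{\log(1+P/\delta)+8\lambda\sqrt\delta\big\}\qquad\text{for all }\delta\ge1 .
\end{align}
By (\ref{eq:grad}), the gradient of $\Phi$ is $\Gamma=4\lambda\Delta^{-1/2}-\Delta^{-1}M\Delta^{-1}$. First-order optimality gives $\Gamma\succeq0$ and $\tr(\Gamma(\Delta-\Id))=0$, and hence $\Gamma(\Delta-\Id)=0$. Let $v_1,\ldots,v_n$ be an orthonormal eigenbasis of $\Delta$, with eigenvalues $\delta_1,\ldots,\delta_n$. It follows that
\begin{align}\label{eq:kkt}
 Mv_t=4\lambda\delta_t^{3/2}v_t\qquad\text{whenever }\delta_t>1 .
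\end{align}

Next, we raise the noise covariance from $\Id$ to $\Delta$ in steps. Put
\[
 \Sigma_\sigma=\sum_t\max\{1,\sigma^2\delta_t\}\,v_tv_t^*,\qquad
 F(\sigma)=\frac1K\sum_k\hh(U_k+N_{\Sigma_\sigma}).
\]
Then $\Sigma_1=\Delta$, $\Sigma_\sigma\succeq\sigma^2\Delta$, and $\Sigma_\sigma=\Id$ for small $\sigma$. Let $\sigma\le\frac12$ be a power of two. The eigenvalue of $\Sigma_{2\sigma}-\Sigma_\sigma$ at $v_t$ is at most $3\sigma^2\delta_t$, and it vanishes unless $4\sigma^2\delta_t>1$. When $4\sigma^2\delta_t>1$ we have $\delta_t>1$, so Lemma \ref{lem-fisher} and (\ref{eq:kkt}) give
\[
 \frac1K\sum_kv_t^*J(U_k+N_{\Sigma_\sigma})v_t\le\frac{\lambda}{2\sigma^4\delta_t^{3/2}} .
\]
By (\ref{eq:debruijn}),
\[
 F(2\sigma)-F(\sigma)\le\sum_{t:\ \sigma^{-2}<4\delta_t}\frac{3\lambda}{2\sigma^2\sqrt{\delta_t}} .
\]
For fixed $t$, the powers of four $\sigma^{-2}$ below $4\delta_t$ add up to at most $16\delta_t/3$. Summing over $\sigma$ therefore gives
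\begin{align}\label{eq:cost}
 \frac1K\sum_k\big[\hh(U_k+N_\Delta)-\hh(U_k+Z_k)\big]\le8\lambda\tr\Delta^{1/2}.
\end{align}

Finally, since $\Delta\succeq\Id$,
\begin{align*}
 I(X_k;Y_k)&\le\hh(h_{kk}X_k+U_k+N_\Delta)-\hh(U_k+Z_k)\\
 &\le I(X_k;h_{kk}X_k+N_\Delta)+\hh(U_k+N_\Delta)-\hh(U_k+Z_k).
\end{align*}
The observation $h_{kk}X_k+N_\Delta$ can be simulated from $m$ observations $X_k+N_\Delta$ with independent noises. So the first term is at most $mI(X_k;X_k+N_\Delta)$. With (\ref{eq:cost}) we obtain $\sum_kI(X_k;Y_k)\le mK\Phi(\Delta)$, and (\ref{eq:det1}) follows from (\ref{eq:Phi}).

If $P\ge4\lambda$, choose $\delta=(P/4\lambda)^{2/3}$. The brace in (\ref{eq:det1}) is then at most $3(16\lambda^2P)^{1/3}\le8(\lambda^2P)^{1/3}$. If $P<4\lambda$, the single-user bound gives $\Cs\le mKP\le mK(16\lambda^2P)^{1/3}$. This proves (\ref{eq:det2}).
\end{IEEEproof}

\section{Large $K$ Regime with Random Gains}\label{sec:ray}

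\subsection{Rayleigh and Rician Gains}

For $c>0$, set
\begin{align}\label{eq:lambda}
 d=\lceil2\log_2K\rceil,\qquad\lambda_K=12\,d^2\sqrt{\frac{\log K}{cK}} .
\end{align}

\begin{thm}\label{thm-ray}
Let the cross gains be independent, and let each have a density that is at least $c$ on the unit disc of $\mathbb{C}$. Let the direct gains be arbitrary. If $K$ exceeds an absolute constant, then $H$ is $\lambda_K$-diffuse with probability at least $1-K^{-2}$. On this event, for all $P>0$,
\begin{align}\label{eq:ray}
 \Cs\le42\,m\Big(\frac{d^4\log K}{c}\Big)^{1/3}K^{2/3}P^{1/3}.
\end{align}
\end{thm}

\begin{IEEEproof}
Diffuseness is proved in Appendix \ref{app-ray}. Substituting (\ref{eq:lambda}) into (\ref{eq:det2}) gives (\ref{eq:ray}).
\end{IEEEproof}

The gains need not be identically distributed. The theorem covers complex Gaussian gains with bounded means and with variances in a fixed compact subset of $(0,\infty)$. For $\CN(0,1)$ gains we can take $c=1/(\pi e)$, and $\max_k|h_{kk}|^2\le3\log K$ with probability at least $1-K^{-2}$. This gives the following.

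\begin{corol}\label{cor-ray}
If all gains are i.i.d. $\CN(0,1)$ and $K$ is large, then (\ref{eq:main}) holds with probability at least $1-2K^{-2}$, with an absolute implied constant. In particular, $\Cs/K\to0$ almost surely whenever $P=o(K/\log^8K)$.
\end{corol}

\begin{rem}
If the same gains are redrawn at every channel use, each user achieves the constant rate $\frac12\E\log(1+2|h_{kk}|^2P)$ \cite{Naz12}. At any fixed SNR, freezing the channel thus reduces the sum capacity by a factor of at least $K^{1/3-o(1)}$.
\end{rem}

\subsection{Tightness for Diffuse Channels}

\begin{thm}\label{thm-tight}
Let $\lambda_K$ be given by (\ref{eq:lambda}) with $c=1/(\pi e)$. There is an absolute constant $c_0>0$ with the following property. For all large $K$ and all $P\in[1,K]$, some $2\lambda_K$-diffuse matrix with unit direct gains has $\Cs\ge c_0K^{2/3}P^{1/3}$.
\end{thm}

\begin{IEEEproof}
See Appendix \ref{app-tight}.
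\end{IEEEproof}

\begin{rem}
Theorems \ref{thm-det} and \ref{thm-tight} determine the largest sum capacity in this class to within a factor $O(\log^{5/3}K)$. The matrix of Theorem \ref{thm-tight} is a Rayleigh matrix in which some entries have been rounded. We do not claim that $2/3$ is the true exponent for the Rayleigh matrix itself. A smaller exponent would require a property of random matrices beyond Definition \ref{def}.
\end{rem}

\section{Sum-Rate Behavior for General Gain Distributions}\label{sec:gen}

Some common models have no weak links. Examples are unit amplitudes with uniform phases, and real gains uniform on $[1,2]$. In this section the direct gains equal $1$, and the cross gains are i.i.d. with an arbitrary fixed law $\mu$ on $\mathbb{C}$. Let $\Gc$ be the smallest closed additive subgroup of $\mathbb{C}$ that contains the support of $\mu$.

\begin{thm}\label{thm-gen}
Fix $P>0$. The following hold almost surely as $K\to\infty$.
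\begin{enumerate}
\item If $1\in\Gc$, then $\Cs/K\to0$.
\item If $1\notin\Gc$, then $\Cs/K$ is bounded away from zero.
\item If $\Gc=e^{\ii\phi}\mathbb{R}$, then $\Cs/K\to\frac12\log(1+2P\sin^2\phi)$.
\end{enumerate}
\end{thm}

Both converses come from one bound.

\begin{lem}\label{lem-group}
For all $g,g'\in\Gc$ with $|g'|\ge|1-g|$, almost surely
\[
 \limsup_{K\to\infty}\frac{\Cs}K\le\frac12\log\Big(1+\big(|1-g|^2+|g'|^2\big)P\Big).
\]
\end{lem}

\begin{IEEEproof}
See Appendix \ref{app-group}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm-gen}]
For part 1, take $g=1$ and $g'=0$ in Lemma \ref{lem-group}.

For part 2, we use the fact that characters separate points from closed subgroups. There is thus $\xi\in\mathbb{C}$ such that $\Re(\xi g)\in\mathbb{Z}$ for all $g\in\Gc$, while $\Re\xi\notin\mathbb{Z}$. Let all users send symbols in $\{0,1\}$, using the symbol $1$ with frequency $\frac12\min\{1,P\}$. In each channel use,
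\[
 e^{2\pi\ii\Re(\xi Y_k)}=e^{2\pi\ii X_k\Re\xi}\,e^{2\pi\ii\Re(\xi Z_k)} .
\]
The last factor has nonzero mean, so the two input symbols give different output laws. This interference-free channel supports a positive rate that does not depend on $K$.

For part 3, the converse is Lemma \ref{lem-group} with $g=e^{\ii\phi}\cos\phi$ and $g'=e^{\ii\phi}\sin\phi$. For achievability we use real Gaussian codebooks, as in \cite{Cad08}. The statistic $\Im(e^{-\ii\phi}Y_k)$ equals $-X_k\sin\phi$ plus Gaussian noise of variance $\frac12$, which gives the stated rate.
\end{IEEEproof}

\begin{rem}
Part 1 applies to every law with a density on $\mathbb{R}$ or on $\mathbb{C}$, and to the uniform phases of \cite{Ozg09,Jaf11} when they are held constant. Part 3 applies when the cross gains have a common phase $\phi$ and their amplitudes have a density. Nam \cite{Nam17} studied, through upper bounds for the symmetric channel, how the capacity passes from the time-division value at $\phi=0$ to $\frac12\log(1+2P)$ per user at $\phi=\pi/2$. Part 3 gives this transition exactly for large networks with random amplitudes.
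\end{rem}

\section{Conclusion}\label{sec:con}

For constant Rayleigh gains, the $K/2$ DoF do not lead to linear throughput at any SNR that is polynomially smaller than $K$. At fixed SNR the capacity per user decays at least as fast as $K^{-1/3+o(1)}$, whatever codes are used. More generally, i.i.d. constant cross gains allow linear scaling at fixed SNR only if they already lie in a closed subgroup that misses the direct gain.

Two questions are left open. The first is the true growth for Rayleigh gains, which lies between the order $\log K$ of time division and our $K^{2/3+o(1)}$. The second is whether the decay is polynomial for continuous laws without weak links, where Theorem \ref{thm-gen} gives no rate. We have also not optimized the constants, so (\ref{eq:ray}) is a scaling law and is not a useful numerical bound for small $K$.

\appendices

\section{Proof of Theorem \ref{thm-ray}}\label{app-ray}

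We use the matrix Bernstein inequality \cite[Thm. 1.6]{Tro12} in the following form. If a $K\times K$ matrix $\Xi$ has independent centered entries with $|\Xi_{kj}|\le2B$ and $\E|\Xi_{kj}|^2\le B$, then
\begin{align}\label{eq:bern}
 \Pr(\|\Xi\|\ge t)\le2K\exp\Big(-\frac{t^2}{2KB+4Bt/3}\Big).
\end{align}

We also use the Jacobi polynomials $p_l(x)=P_l^{(1,0)}(1-2x)$ \cite[Secs. 4.3 and 7.32]{Sze75}. They are orthogonal on $[0,1]$ for the weight $x$, and they satisfy
\[
 \int_0^1xp_l(x)^2dx=\frac1{2l+2},\qquad\max_{[0,1]}|p_l|=p_l(0)=l+1 .
\]
Let $q=\sum_{l=0}^{d-1}2(l+1)^2p_l$. Then
\begin{align}
 &\int_0^1xq(x)p(x)\,dx=p(0)\quad\text{for every polynomial $p$ of degree less than } d,\label{eq:repro}\\
 &\max_{[0,1]}|q|=\int_0^1xq(x)^2dx=q(0)=\tfrac12d^2(d+1)^2\le2d^4 .\label{eq:qnorm}
\end{align}

Write $\lambda=\lambda_K$, and fix a power of two $\sigma\in(\lambda,\frac12]$. Let $f_{kj}$ be the density of $h_{kj}$. For $j\ne k$ and $|z_{kj}|^2\le\frac12$, set
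\begin{align}\label{eq:w}
 w_{kj}=\frac{4\,z_{kj}\,q(2|z_{kj}|^2)}{\pi\sigma^2f_{kj}(h_{kj})},
\end{align}
and set $w_{kj}=0$ otherwise. Integrating in polar coordinates with $x=2|z_{kj}|^2$ gives, for $j\neq k$,
\[
 \E\big[w_{kj}\bar z_{kj}^{\,a}z_{kj}^{\,b}\big]=
 \begin{cases}2^{-b}\int_0^1x^{b+1}q(x)\,dx,&a=b+1,\\0,&\text{otherwise.}\end{cases}
\]
For $a+b<2d$, (\ref{eq:repro}) shows that this is $1$ if $(a,b)=(1,0)$ and $0$ otherwise. Hence $\E\widehat W^{(a,b)}$ is either $-\Id$ or $0$. The same substitution and (\ref{eq:qnorm}) give
\begin{align}\label{eq:wbounds}
 |w_{kj}|\le B,\qquad\E|w_{kj}|^2\le\frac{4q(0)}{\pi c\sigma^2}\le B,\qquad
 \E|w_{kj}|\le\sqrt{2q(0)}\le2d^2,
\end{align}
where
\begin{align}\label{eq:B}
 B=\frac{3d^4}{c\sigma^2}=\frac{K\lambda^2}{48\sigma^2\log K}\le K .
\end{align}

Apply (\ref{eq:bern}) to $\widehat W^{(a,b)}-\E\widehat W^{(a,b)}$ with $t=K\lambda/(2\sigma)$. We have $1\le t\le K/2$ and $t^2=12KB\log K$, so the right-hand side is at most $2K^{-3}$. Outside this event, $\|\widehat W^{(a,b)}\|\le t+1\le K\lambda/\sigma$. There are at most $4d^2$ pairs with $a+b<2d$, and at most $\log_2K$ scales $\sigma$. The total failure probability is at most $8d^2K^{-3}\log_2K$, which is below $K^{-2}$ for large $K$.

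For $a+b\ge2d$, every entry of $W^{(a,b)}$ has modulus at most $B2^{-d}\le1/K$. Hence $\|W^{(a,b)}\|\le1\le K\lambda/\sigma$ with certainty. This completes the proof.

\section{Proof of Theorem \ref{thm-tight}}\label{app-tight}

Let $T=\lceil(K/P)^{1/3}\rceil\le2(K/P)^{1/3}$. Divide the users into $T$ groups of size at most $s=2K/T$. Let $A$ be the largest element of $\{\frac12,\frac32,\frac52,\ldots\}$ with $A^2\le PT$. Then $A\ge\sqrt{PT}/3$, and so
\begin{align}\label{eq:sA}
 s/A\le6\sqrt K .
\end{align}
Draw i.i.d. $\CN(0,1)$ cross gains. Round each cross gain between two users of the same group to the nearest point of $A^{-1}(\mathbb{Z}+\ii\mathbb{Z})$.

\emph{Rate.} The groups take turns, and active users send symbols in $\{0,A\}$. The average power is at most $A^2/T\le P$. The interference at an active receiver lies in $\mathbb{Z}+\ii\mathbb{Z}$, and $A\equiv\frac12$ modulo $1$. Hence $\Re Y_k$ modulo $1$ is the output of a fixed binary-input channel with some capacity $c_1>0$. The sum rate is $c_1K/T\ge\frac12c_1K^{2/3}P^{1/3}$.

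\emph{Diffuseness.} Write $\lambda=\lambda_K$, fix a power of two $\sigma\in(\lambda,\frac12]$, and take the weights (\ref{eq:w}) of the unrounded matrix. By (\ref{eq:wbounds}), $\E e^{|w_{kj}|/B}\le e^{4d^2/B}$. By the Chernoff bound, the sum of $|w_{kj}|$ over the in-group entries of a given row or column exceeds
\[
 \rho=4sd^2+4B\log K
\]
with probability at most $K^{-4}$. For large $K$ we can therefore fix a realization in which these weights satisfy (\ref{eq:diffuse}) and no such sum exceeds $\rho$, at every scale.

If $\sigma A\ge10$, keep the weights. Each $z_{kj}$ with $w_{kj}\ne0$ moves by at most $1/(\sqrt2\sigma A)$ and stays in the disc of radius $0.8$. On this disc every monomial $\bar z^az^b$ is $3$-Lipschitz. If $\sigma A<10$, set the in-group weights to zero instead. The norm of a matrix is at most its largest absolute row or column sum. So in both cases each $W^{(a,b)}$ changes in norm by at most
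\[
 \rho\min\Big\{1,\frac{10}{\sigma A}\Big\}\le\frac{240\,d^2\sqrt K}{\sigma}+\frac{K\lambda^2}{12\sigma^2}\le\frac{K\lambda}\sigma
\]
for large $K$, by (\ref{eq:lambda}), (\ref{eq:B}), and (\ref{eq:sA}). The rounded matrix is thus $2\lambda$-diffuse.

\section{Proof of Lemma \ref{lem-group}}\label{app-group}

We need two auxiliary facts.

\begin{lem}\label{lem-cont}
Let $V$ and $V'$ be finitely supported and possibly dependent, with $\|V-V'\|\le\theta\sqrt n$. Let $Z\sim\CN(0,\Id)$ be independent of them. Then $|\hh(V+Z)-\hh(V'+Z)|\le2n\theta$.
\end{lem}

\begin{IEEEproof}
Let $D=V-V'$ and $Z'=N_{\theta\Id}$. Since $V+Z+Z'=(V'+Z)+(D+Z')$,
\[
 I(V;V+Z+Z')\le I(V';V'+Z)+I(D;D+Z')\le I(V';V'+Z)+n\log(1+\theta).
\]
Hence $\hh(V+Z)\le\hh(V+Z+Z')\le\hh(V'+Z)+2n\log(1+\theta)$. The claim follows by symmetry.
\end{IEEEproof}

\begin{lem}\label{lem-clique}
Let $u\ge2$ be an integer, let $Q$ be a set of $L=u^2$ users, and let $Z=N_{\nu\Id}$ with $\nu>0$. Put $\Lambda=\log(1+2LP/\nu)$. For either sign,
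\[
 \frac1L\sum_{k\in Q}I\Big(X_k;\ \pm X_k+\sum_{j\in Q\setminus\{k\}}X_j+Z\Big)\le n\,\frac{3\Lambda+1}u .
\]
\end{lem}

\begin{IEEEproof}
For independent inputs, the sum of the individual mutual informations with a common output is at most the joint mutual information. For the plus sign, this multiple-access bound gives $n\Lambda/L$.

For the minus sign, choose $k$ uniformly in $Q$, and then a uniform $u$-subset $Q'$ of $Q\setminus\{k\}$. Let $S=\sum_{j\in Q\setminus\{k\}}X_j+Z$. Let $T=\sum_{j\in Q'}X_j'+N_{(\nu/u)\Id}$, where the $X_j'$ are independent copies of the inputs. Since $S-X_k=(S+T)-(X_k+T)$,
\[
 I(X_k;S-X_k)\le I(X_k;X_k+T)+I(T;S+T).
\]
Given the set $Q'\cup\{k\}$, the index $k$ is uniform in it. By the multiple-access bound, the first term therefore averages to at most $n\Lambda/(u+1)$.

The second term is $\hh(S+T)-\hh(S)$. This increment is subadditive over the independent summands of $T$, by data processing. Also $I(X_j';S+X_j')\le I(X_j;S)$, as one sees by revealing $X_j$ on the left. Hence
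\[
 I(T;S+T)\le n\log(1+1/u)+\sum_{j\in Q'}I(X_j;S).
\]
This averages to at most $n/u+un\Lambda/(L-1)\le n(1+2\Lambda)/u$.
\end{IEEEproof}

We now prove Lemma \ref{lem-group}. Fix $\eta\in(0,1)$. By the definition of $\Gc$, there are $r\ge1$ points $g_1,\ldots,g_r$ in the support of $\mu$, signs $s_1,\ldots,s_r$, and an index $r_0$ such that
\[
 \Big|g-\sum_{l\le r_0}s_lg_l\Big|\le\eta,\qquad\Big|g'+\sum_{l>r_0}s_lg_l\Big|\le\eta .
\]
Put $\nu=\eta/(1+\sum_l|g_l|^2)$. Choose $u$ in Lemma \ref{lem-clique} so large that $r(3\Lambda+1)/u\le\eta$. None of these choices depends on $K$.

\emph{Step 1: Packing.} Give each pair of users an independent uniform label in $\{1,\ldots,r\}$. Call a set of $L$ users an \emph{$l$-clique} if all its pairs have label $l$ and all its cross gains are within $\eta/(rL)$ of $g_l$. A given $L$-set is an $l$-clique with a positive probability that does not depend on $K$. By Tur\'an's theorem, every set of at least $\eta K/r$ users contains $\Omega(K^2)$ $L$-subsets of which no two share a pair. These subsets are $l$-cliques independently of one another. So, except with the summable probability $r2^Ke^{-\Omega(K^2)}$, every such set contains an $l$-clique for every $l$.

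For each $l$, greedily select disjoint $l$-cliques that cover all but $\eta K/r$ users. All but $\eta K$ users are then covered for every $l$. Cliques with different labels share at most one user.

\emph{Step 2: A covered user.} Let $k$ be covered for every $l$, and let $Q_l$ be its $l$-clique with $k$ removed. The sets $Q_l$ are disjoint. Let $X=X_k$, and let $X'$ be an independent copy. Put $X^{(l)}=X$ for $l\le r_0$ and $X^{(l)}=X'$ for $l>r_0$. Define
\begin{align*}
 V_0&=(1-g)X+g'X'+Z^{(0)},\\
 V_l&=s_lX^{(l)}+\sum_{j\in Q_l}X_j+Z^{(l)},\qquad l=1,\ldots,r .
\end{align*}
The noises are independent, white, and circular Gaussian. Each $Z^{(l)}$ with $l\ge1$ has variance $\nu$, and $Z^{(0)}$ has variance $1-\nu\sum_l|g_l|^2\ge1-\eta$. Thus $\tilde Y=V_0+\sum_lg_lV_l$ has unit noise variance.

Reveal to receiver $k$ the inputs of all users outside $\{k\}\cup Q_1\cup\cdots\cup Q_r$, and subtract them. The noiseless part of what remains differs from that of $\tilde Y$ by a vector of norm at most $3\eta\sqrt{nP}$. We apply Lemma \ref{lem-cont} with and without conditioning on $X$, and obtain
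\begin{align*}
 I(X_k;Y_k)-12n\eta\sqrt P&\le I(X;\tilde Y)\le I(X;V_0)+I(X,X';V_1,\ldots,V_r)\\
 &\le I(X;V_0)+\sum_{l=1}^rI(X^{(l)};V_l).
\end{align*}
The last two steps use that $V_0,\ldots,V_r$ are independent given $(X,X')$.

Since $|g'|\ge|1-g|$, we have $I(X;V_0)\le I(X;V_0|X')\le I(X';V_0|X)$. Therefore
\[
 2I(X;V_0)\le I(X,X';V_0)\le n\log\Big(1+\frac{(|1-g|^2+|g'|^2)P}{1-\eta}\Big).
\]

\emph{Step 3: Summation.} By Lemma \ref{lem-clique}, applied to each selected clique, the terms $I(X^{(l)};V_l)$ add up to at most $nK\eta$ over all $k$ and $l$. Each of the at most $\eta K$ remaining users contributes at most $n\log(1+P)$. Hence, almost surely for all large $K$,
\[
 \frac{\Cs}K\le\frac12\log\Big(1+\frac{(|1-g|^2+|g'|^2)P}{1-\eta}\Big)+\eta\big(1+12\sqrt P+\log(1+P)\big).
\]
Letting $\eta\to0$ along a sequence completes the proof.

\end{document}
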